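# Adiabatic States on Lipschitz Spacetimes: A Sharp Curvature Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Klein–Gordon field on a four-dimensional spacetime $\mathbb R\times\Sigma$ with $\Sigma$ compact. The metric is Lipschitz, lies in $H^{1+s}_{loc}$, and is microlocally in $H^{2+s}$ at null covectors, for some $s>\frac16$. We show that, in harmonic gauge, adiabatic states exist if and only if the Ricci tensor is microlocally square integrable at timelike covectors. These states then all belong to a single Fock representation.

The exponent $\frac16$ cannot be lowered. In particular, there is a $C^1$ metric with square integrable curvature that carries no adiabatic state. As an application, timelike thin shells admit adiabatic states and spacelike thin shells do not.

## 1 Introduction

A free quantum field on a curved spacetime is specified by an algebra of observables and a class of physical states. For smooth metrics one takes the Hadamard states, which are characterised by a wavefront set condition [13] and are locally quasiequivalent [22]. Junker and Schrohe [10] showed that a Sobolev version of the condition already gives local quasiequivalence. They called the resulting states adiabatic.

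Many solutions of Einstein's equations are far from smooth. Across a thin shell [9], for example, the metric is only Lipschitz. The classical propagators, and hence the algebra, are available in low regularity [4, 8], so the difficulty lies in the states. Sanchez Sanchez and Schrohe singled out this problem in [15]. As a step towards it, they estimated the Sobolev wavefront set of the causal propagator for $C^\tau$ metrics with $\tau>2$. They treated ultrastatic ground states in [16].

Perturbation theory suggests what to expect. To lowest order, the number of pairs created by a gravitational field is an integral of the squared curvature over timelike momenta, see e.g. [3, 6]. We prove a non-perturbative criterion of this kind, and we show that it fails without a further assumption at null covectors.

Let $M=\mathbb R\times\Sigma$, where $\Sigma$ is a closed three-manifold. Let $g$ have signature $(+,-,-,-)$, with $dt$ timelike. Denote by $N^\pm$ the null covectors with $\pm g^{-1}(\xi,dt)>0$. All states below are quasifree, with two-point function continuous on $H^{-1/2}_{comp}(M)$.

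**Definition 1.1.** A state with field $\hat\phi$ and GNS vector $\Omega$ is *adiabatic at* $x$ if the vector-valued distribution $\hat\phi(\cdot)\Omega$ is microlocally in $H^{1/2}$ at every covector of $N^-$ over $x$. It is *adiabatic* if this holds for all $x$.

This is a variant of the notion in [10], with the Sobolev order fixed at that of the one-particle norm. We use the following conditions on the metric.

* **(H0)** $g$ is locally Lipschitz and $g\in H^{1+s}_{loc}$ for some $s>\frac16$.
* **(H)** (H0) holds, and $g$ is microlocally in $H^{2+s}$ at all null covectors.
* **(T)** $g$ is microlocally in $H^2$ at all timelike covectors.
* **(G)** $\partial_j(\sqrt{|g|}\,g^{jk})$ is microlocally in $H^1$ at all timelike covectors.

Condition (G) is a weak form of the harmonic gauge. It is invariant under smooth changes of coordinates, and it follows from (T). Our main results are these.

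**Theorem** (Theorem 5.1). *Under (H) and (T) there is a pure adiabatic state. A state is adiabatic exactly when its expected particle number relative to this state is finite.*

**Theorem** (Theorem 5.2). *Under (H) and (G), adiabatic states exist if and only if the Ricci tensor is microlocally in $L^2$ at all timelike covectors.*

**Theorem** (Theorem 5.3). *There is a metric in $C^1\cap H^2_{loc}$, microlocally in $H^{2+s}$ at all causal covectors for every $s<\frac16$, which carries no adiabatic state.*

Thin shells are discussed in the Appendix. We do not treat null shells, non-compact $\Sigma$, or the endpoint $s=\frac16$.

The general theorems on propagation of singularities for rough coefficients [14, 17, 21] need more than Lipschitz regularity. We work instead with Hilbert–Schmidt estimates for pairs of waves. These are related to the bilinear estimates of Klainerman and Machedon [11], and we prove them by a two-particle commutator argument in the spirit of Planchon and Vega [12]. The scale $\lambda^{-1/3}$ that appears is known from Tataru's work [20], and our counterexample uses waveguides like those of Smith and Tataru [18]. The deformation argument is that of Fulling, Narcowich and Wald [7].

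### 1.1 The Smooth Case

For smooth $g$, the Hadamard condition is equivalent to $WF(\hat\phi(\cdot)\Omega)\subset N^+$ [19]. Hadamard states also have the continuity property required above [23, Proposition 3.5]. They are therefore adiabatic.

Wald [24] and Dimock [5] proved that scattering by a smooth, compactly supported perturbation of the metric is unitarily implementable. Theorem 5.1(iii) gives a statement of this kind across a Lipschitz region.

## 2 The Lipschitz Setting

Put $\rho=\sqrt{|g|}$ and $\gamma^{jk}=\rho g^{jk}$. For $m>0$ we write the Klein–Gordon operator as
$$Pu=\partial_j(\gamma^{jk}\partial_ku)+m^2\rho u,\qquad p(x,\xi)=\gamma^{jk}\xi_j\xi_k .$$
The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\|\cdot\|$ is the $L^2$ norm. We use three standard facts.

**(F1)** A Lipschitz function $b$ is a multiplier of $H^\sigma$ for $|\sigma|\le1$. If $A$ is a pseudodifferential operator of order zero, then $[b,A]:H^{\sigma-1}\to H^\sigma$ is bounded for $0\le\sigma\le1$ (Calderón's commutator estimate, see [21]).

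Hence $A$ acts boundedly on
$$\mathcal X=\{u\in H^{1/2}:Pu\in H^{-1/2}\}\supset H^{3/2}.$$
Mollifiers converge in $\mathcal X$, so $\langle Pu,v\rangle=\langle u,Pv\rangle$ there.

**(F2)** Let $w\in C^r\cap H^\sigma$, with $0<r<1$ and $\sigma>0$. If $w$ is microlocally in $H^{\sigma'}$ at a covector and $\sigma'<\sigma+r$, then so is every smooth function of $w$ [1, 21].

After decreasing $s$, we may therefore take $s<1$ and state (H) and (T) for $\gamma$ instead of $g$.

**(F3)** The energy inequality holds for Lipschitz coefficients. The Cauchy problem for $(u,\gamma^{0k}\partial_ku)$ is well posed in $H^1\times L^2$, with finite speed of propagation.

By duality and interpolation it is also well posed in $\mathcal E=H^{1/2}\times H^{-1/2}$. In the same way one obtains Green operators $G^\pm:H^{-1/2}_{comp}\to H^{1/2}_{loc}$ with $\operatorname{supp}G^\pm f\subset J^\pm(\operatorname{supp}f)$.

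Let $G=G^+-G^-$, and let $\mathcal S\cong\mathcal E$ be the space of solutions in $H^{1/2}_{loc}$. Every $u\in\mathcal S$ equals $G[P,\chi]u$, where $\chi(t)$ is a smooth step function. The algebra of observables is the Weyl algebra over the real part of $H^{-1/2}_{comp}/\ker G$, with $[\hat\phi(f),\hat\phi(f')]=-i\langle f,Gf'\rangle$.

A *family* in a function space is a bounded linear map from a Hilbert space into it. We abbreviate Hilbert–Schmidt by HS. The HS norm of a bilinear form is its norm as a functional on the Hilbert tensor product. Pairing an HS family with a family in the dual space gives an HS form.

Given a state, expand $\hat\phi(\cdot)\Omega=\sum_iu_ie_i$ in an orthonormal basis of the one-particle space. Then $V(c)=\sum c_iu_i$ is a family in $\mathcal S$. The state is adiabatic exactly when $V$ is microlocally HS in $H^{1/2}$ on $N^-$. The commutation relations read
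$$-iGf=\sum_i\big(\bar u_i\langle u_i,f\rangle-u_i\langle\bar u_i,f\rangle\big).$$
Hence there are bounded operators $C_1,C_2:\mathcal S\to\ell^2$ with
$$\mathrm{id}_{\mathcal S}=VC_1+\bar VC_2. \tag{2.1}$$

## 3 Operators with Lipschitz Symbols

From now on we assume (H0). Fix $x_0\in M$. We use coordinates $x=(t,\mathbf x)$, $\xi=(\tau,\boldsymbol\xi)$ in which $g(x_0)$ is the Minkowski metric and $t$ is a positive multiple of the time function.

By a cutoff, we extend $\gamma$ and $\rho$ from a small ball $U\ni x_0$ to $\mathbb R^4$, making them constant outside a compact set. Shrinking $U$ makes $\|\gamma-\gamma(x_0)\|_\infty$ as small as needed. Put
$$\Gamma_\delta=\{\xi:\ |\tau-|\boldsymbol\xi||\le\delta|\boldsymbol\xi|\}.$$

We choose a small $\kappa$, then $\delta\ll\kappa$, then $U$. Under (H) we arrange that, for $\chi\in C_c^\infty(U)$, the part of $\chi\gamma$ with frequencies in $\pm\Gamma_\kappa$ is in $H^{2+s}$. If (T) also holds, we arrange that the part with $|\tau|\ge|\boldsymbol\xi|$ is in $H^2$.

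The letters $\lambda,\mu,\nu\ge1$ denote dyadic numbers, and $u_\lambda$ is a Littlewood–Paley piece in spacetime.

### 3.1 Symbol Classes

Let $S_\lambda$ consist of the symbols on $\mathbb R^n$ supported in $|\xi|\lesssim\lambda$ with
$$|\partial_\xi^\alpha c|+|\nabla_x\partial^\alpha_\xi c|\lesssim\lambda^{-|\alpha|}.$$
An operator is called $O(r)$ if its kernel is bounded by $C_Nr\lambda^n\langle\lambda(x-y)\rangle^{-N}$ for all $N$.

**Lemma 3.1.** *For $c,c'\in S_\lambda$ and a multiplier $\psi\in S_\lambda$, the operator $c(x,D)$ is $O(1)$, and*
$$c(x,D)c'(x,D)=(cc')(x,D)+O(\lambda^{-1}),\qquad c(x,D)^*=\bar c(x,D)+O(\lambda^{-1}),$$
$$c(x,D)P=-(cp)(x,D)+O(\lambda),\qquad P\psi(D)=-(p\psi)(x,D)+O(\lambda).$$
*In the first formula, one factor may act in only some of the variables.*

*Proof.* The kernel of $c(x,D)$ is $\check c(x,x-y)$. Each error comes either from replacing a Lipschitz coefficient at $y$ by its value at $x$, which gains $|x-y|$, or from a lower order term with bounded coefficients. ∎

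**Lemma 3.2.** *Write $\xi=(\xi_1,\xi')$. Let $\beta\in\lambda S_\lambda$ be a real symbol in some or all of the variables $\xi'$, and let $c\in S_\lambda$. Suppose that $\Theta$ and $(D_1-\beta(x,D'))\Theta$ have norm at most one in $L^\infty_{x_1}L^2$. With $c^\beta=c(x,\beta,\xi')$,*
$$\|c(x,D)\Theta-c^\beta(x,D')\Theta\|_{L^\infty L^2}\lesssim\lambda^{-1}.$$

*Proof.* Let $\vartheta\in C_c^\infty(\mathbb R)$ equal one on $[-R,R]$, and put $\Theta'=(1-\vartheta(D_1/\lambda))\Theta$. Then $(D_1-\beta)\Theta'$ is bounded. In $L^\infty L^2$ norms,
$$R\lambda\|\Theta'\|\lesssim\|D_1\Theta'\|\lesssim1+\lambda\|\Theta'\|.$$
For large $R$ this gives $\|\Theta'\|\lesssim\lambda^{-1}$. Finally, $c-c^\beta\vartheta(\xi_1/\lambda)=c'(\xi_1-\beta)$ with $c'\in\lambda^{-1}S_\lambda$, and Lemma 3.1 applies. ∎

### 3.2 Frequency Localised Waves

Let $X_\lambda$ be the Hilbert space of functions with frequencies $\langle\xi\rangle\approx\lambda$ and norm equivalent to $\|u\|+\lambda^{-1}\|Pu\|$. For $u\in\mathcal X$ and $w^\lambda\in X_\lambda$ we have
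$$\sum_\lambda\lambda\|u_\lambda\|_{X_\lambda}^2\lesssim\|u\|_{\mathcal X}^2,\qquad \Big\|\sum_\lambda w^\lambda\Big\|^2_{\mathcal X}\lesssim\sum_\lambda\lambda\|w^\lambda\|^2_{X_\lambda}. \tag{3.1}$$
Indeed, if $w\in X_\lambda$, the part of $Pw$ at frequency $\nu\ll\lambda$ has norm $\lesssim\nu\|w\|$, and the part at frequencies $\gg\lambda$ has norm $\lesssim\lambda\|w\|$. The second inequality follows by Schur's test. The first follows by applying (F1) to a sum of Littlewood–Paley multipliers with random signs.

The energy inequality gives $\|u\|_{L^\infty_tL^2}\lesssim\|u\|_{X_\lambda}$. By Bernstein's inequality, an orthonormal basis $(u_i)$ of $X_\lambda$ therefore satisfies
$$\sum_i|u_i(x)|^2\lesssim\lambda^3. \tag{3.2}$$

Let $\tau=a(x,\boldsymbol\xi)$ be the positive root of $p$. At frequency $\lambda\gg1$ we cut $a$ off outside a large annulus $|\boldsymbol\xi|\approx\lambda$, and we also write $a$ for $a(x,D_{\mathbf x})$. Let $Y_\lambda$ be the Hilbert space with norm equivalent to $\|u\|+\|(D_t-a)u\|$. Since $a-a^*$ is uniformly bounded, $Y_\lambda\subset C_b(\mathbb R;L^2)$.

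Let $X^+_\lambda\subset X_\lambda$ consist of the functions with frequencies in $\Gamma_{8\delta}$. Near this cone $p$ is an elliptic multiple of $\tau-a$. By Lemma 3.1, the inclusion $X_\lambda^+\subset Y_\lambda$ is uniformly bounded. So is $\psi(D):Y_\lambda\to X_\lambda^+$, for $\psi\in S_\lambda$ supported in $\Gamma_{8\delta}\cap\{|\xi|\approx\lambda\}$.

### 3.3 The Two-Particle Estimate

**Proposition 3.3.** *Let $F\in L^2(\mathbb R^4)$, $z\in\mathbb R^4$ and $\lambda_*=\min(\mu,\lambda)$. The form $\int F(x)u(x-z)v(x)\,dx$ on $X^+_\mu\times X^+_\lambda$ has HS norm*
$$\lesssim\lambda_*^{7/6}\,(1+\lambda_*^{1/3}|z|)\,\|F\|.$$
*If $z=0$ and $\hat F$ is supported in $\{|\tau|\ge(1+\kappa/2)|\boldsymbol\xi|\}$, the form vanishes unless $\mu\approx\lambda$, and its HS norm is $\lesssim\lambda\|F\|$.*

*Proof.* By symmetry let $\mu\le\lambda$. Put $\theta_0=C(\mu^{-1/3}+|z|)$ with $C$ large. By (3.2) the HS norm is $\lesssim\mu^{3/2}\|F\|$, so we may assume that $\theta_0$ is small.

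*Equal times.* Take a unit vector in $X_\lambda^+\otimes X_\mu^+$, translate its second variable by $z$, and restrict it to equal times. Since $Y_\lambda\subset C_bL^2$, the resulting function $\Phi(t,\mathbf x,\mathbf y)$ satisfies
$$\|\Phi\|+\|L\Phi\|\lesssim1,\qquad L=D_t-a(t,\mathbf x,D_{\mathbf x})-\tilde a(t,\mathbf y,D_{\mathbf y}),$$
where $\tilde a$ is the translate of $a$. We must estimate the $L^2$ norm of $\operatorname{tr}\Phi=\Phi(t,\mathbf x,\mathbf x)$.

*Angular decomposition.* Take a smooth Whitney partition of $S^2\times S^2$ and write $\Phi=\sum_{\theta,k}\Phi_{\theta k}$, where $\Phi_{\theta k}=\mathfrak m_{\theta k}(D)\Phi$ and $\theta=2^j\theta_0\lesssim1$.

For $\theta>\theta_0$, the two spatial frequencies of $\Phi_{\theta k}$ point into caps of radius $\epsilon\theta$ about unit vectors $\mathbf n,\mathbf n'$ with $|\mathbf n-\mathbf n'|\approx\theta$. Here $\epsilon$ is a small constant. For $\theta=\theta_0$ they point into one cap of radius $\lesssim\theta_0$.

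For fixed $\theta$ the functions $\operatorname{tr}\Phi_{\theta k}$ have boundedly overlapping Fourier supports. Moreover,
$$\sum_k\|\Phi_{\theta k}\|^2\lesssim1,\qquad\sum_k\|L\Phi_{\theta k}\|^2\lesssim\theta^{-2}. \tag{3.3}$$
To see the second bound, let $\mathfrak m=\sum_k\pm\mathfrak m_{\theta k}$. For fixed frequency in $\mathbf y$, the norm of $\mathfrak m(D_{\mathbf x})$ between cubes of side $(\lambda\theta)^{-1}$ decays rapidly with their distance. Schur's test gives $\|[b(\mathbf x),\mathfrak m]\|\lesssim(\lambda\theta)^{-1}\|\nabla b\|_\infty$. Expanding $a$ in spherical harmonics, we get $\|[a,\mathfrak m]\|\lesssim\theta^{-1}$, and likewise for $\tilde a$. Now average over the signs.

The reproducing kernel of the frequency sector in $\mathbf y$ gives
$$\|\operatorname{tr}\Phi_{\theta k}\|^2\lesssim\mu^3\theta^2\int\langle\mu\theta(\mathbf x-\mathbf y)\rangle^{-N}|\Phi_{\theta k}|^2. \tag{3.4}$$
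So the terms with $\theta=\theta_0$ contribute $\lesssim\mu^{3/2}\theta_0$ to $\|\operatorname{tr}\Phi\|$.

*A positive commutator.* Let $\theta>\theta_0$. Put
$$\mathbf e=\frac{\mathbf n-\mathbf n'}{|\mathbf n-\mathbf n'|},\qquad \ell=(\epsilon\mu\theta)^{-1},\qquad y_*=\frac{(\mathbf x-\mathbf y)\cdot\mathbf e}{\ell}.$$
Let $\vartheta\ge0$ be a cutoff to $|\mathbf x-\mathbf y|\le c\theta$, with $c$ small, and define
$$\mathcal M=\vartheta^2\arctan y_*,\qquad W=\vartheta\,\ell^{-1/2}\langle y_*\rangle^{-1}.$$

On the frequency support of $\Phi_{\theta k}$ write $a=\mathbf v\cdot\boldsymbol\xi+r$, where $\mathbf v=\partial_{\boldsymbol\xi}a(t,\mathbf x,\mathbf n)$. Cut $r$ off to a sector of aperture $2\epsilon\theta$. Define $\tilde{\mathbf v}$ and $\tilde r$ from $\tilde a$ and $\mathbf n'$ in the same way. Since $a$ is close to $|\boldsymbol\xi|$ and Lipschitz in $x$, the choice of $c$ and $C$ gives
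$$(\mathbf v-\tilde{\mathbf v})\cdot\mathbf e\gtrsim\theta\quad\text{on }\operatorname{supp}\vartheta.$$
Consequently
$$(\mathbf v\cdot\nabla_{\mathbf x}+\tilde{\mathbf v}\cdot\nabla_{\mathbf y})\mathcal M\ge c'\theta W^2-C'\theta^{-1}.$$

The symbol $r$ vanishes to second order on the ray through $\mathbf n$. Its kernel $\check r(t,\mathbf x,\mathbf w)$ and the $\mathbf x$-gradient of this kernel therefore have a majorant $k(\mathbf w)$ with
$$\int k(\mathbf w)|\mathbf w|\langle\mathbf w/\ell\rangle^2d\mathbf w\lesssim\epsilon\theta,$$
uniformly in $\epsilon$. In particular $r-r^*$ is bounded. We also have
$$|\mathcal M(\mathbf x,\mathbf y)-\mathcal M(\mathbf x-\mathbf w,\mathbf y)|\lesssim|\mathbf w|\langle\mathbf w/\ell\rangle^2W(\mathbf x,\mathbf y)W(\mathbf x-\mathbf w,\mathbf y)+|\mathbf w|/\theta .$$
Hence $|([\mathcal M,r]f,f)|\lesssim\epsilon\theta\|Wf\|^2+\|f\|^2$. The same holds for $\tilde r$.

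Now expand $\operatorname{Im}(L\Phi_{\theta k},\mathcal M\Phi_{\theta k})$. For small $\epsilon$ the terms with $r$ and $\tilde r$ are absorbed, and we obtain
$$\theta\|W\Phi_{\theta k}\|^2\lesssim\theta^{-1}\|\Phi_{\theta k}\|^2+\|L\Phi_{\theta k}\|\,\|\Phi_{\theta k}\|.$$

*Summation.* The weight in (3.4) is $\lesssim\ell W^2+(\mu\theta^2)^{-1}$. With (3.3) we find
$$\sum_k\|\operatorname{tr}\Phi_{\theta k}\|^2\lesssim\mu^2/\theta .$$
Thus $\|\operatorname{tr}\Phi\|\lesssim\mu\theta_0^{-1/2}+\mu^{3/2}\theta_0$, which is the first assertion.

For the second, recall that $\delta\ll\kappa$. If the sum of two covectors in $\Gamma_{8\delta}$ satisfies $\tau\ge(1+\kappa/2)|\boldsymbol\xi|$, then they have comparable lengths and their spatial parts enclose an angle $\gtrsim1$. So only $\theta\approx1$ contributes. ∎

## 4 Splitting and Propagation of Solutions

The aim of this section is Proposition 4.5, which propagates the adiabatic condition in time. Let $\mathcal X_{\delta'}\subset\mathcal X$ consist of the functions with frequencies in $\Gamma_{\delta'}$. For $\chi\in C_c^\infty(U)$ put $b=\chi\gamma$ and
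$$B_\chi(u,v)=\langle Pu,\chi v\rangle,\qquad\mathfrak b(u,v)=\int b^{jk}\partial_ju\,\partial_kv .$$
On $\mathcal X\times\mathcal X$, both are understood as limits of their dyadic sums.

**Lemma 4.1.** *The form $B_\chi+\mathfrak b$ is HS on $\mathcal X_{8\delta}\times\mathcal X_{8\delta}$. Under (H) and (T), so is $B_\chi$.*

*Proof.* Put $\Lambda=\max(\mu,\lambda)$. The pair $u_\mu,v_\lambda$ only sees those frequencies of the coefficients that have size $\approx\Lambda$ and satisfy $|\tau|\ge(1-8\delta)|\boldsymbol\xi|$. We use (3.1) and Proposition 3.3.

The form $B_\chi+\mathfrak b$ contains at most one derivative and has coefficients in $H^{1+s}$. Its blocks have HS norm
$$\lesssim(\mu\lambda)^{-1/2}\lambda_*^{7/6}\,\Lambda\cdot\Lambda^{-1-s}\le\Lambda^{1/6-s},$$
which is summable.

Under (H), the part of $b$ in $\pm\Gamma_\kappa$ contributes $(\mu\lambda)^{1/2}\lambda_*^{7/6}\Lambda^{-2-s}\le\Lambda^{1/6-s}$. The remaining timelike part $b'$ contributes only blocks with $\mu\approx\lambda$, of norm $\lesssim\lambda^2\|b'_{\approx\lambda}\|$. These are square summable by (T). ∎

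Next we express the non-characteristic part of a solution through its characteristic part. Let $A_+$ be a multiplier of order zero, supported in $\Gamma_{2\delta}$ and equal to one on $\Gamma_\delta\cap\{|\xi|\ge1\}$. Put $A_-(\xi)=A_+(-\xi)$ and $A_0=1-A_+-A_-$.

Up to a compactly supported symbol, write $A_0=\sum_{n,\nu}c_{n\nu}$. Here $c_{n\nu}\in S_\nu$ is supported where $|\xi|\approx\nu$, in the $n$-th of finitely many closed cones of aperture $\ll\delta$. We take these cones disjoint from $\pm\Gamma_{\delta/2}$. Let $\tilde c_{n\nu}$ be a multiplier of the same kind that equals one on $\operatorname{supp}c_{n\nu}$.

Choose $\varphi_1,\varphi_2,\varphi_3\in C_c^\infty(U)$, with $\varphi_1=1$ near $x_0$ and $\varphi_{j+1}=1$ near $\operatorname{supp}\varphi_j$. Define
$$T^n=\sum_\nu\tilde c_{n\nu}(D)\Big(c_{n\nu}(D)\varphi_1+\frac{c_{n\nu}}{p}(x,D)\,\varphi_1P\Big),\qquad T=\sum_nT^n .$$
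These operators are pseudolocal.

A family $u$ in $H^{1/2}_{loc}(U)$ is called *admissible* if $Pu=\varphi' A'(D)f$ on $U$. Here $f$ is a family in $H^{-1/2}$, $\varphi'\in C_c^\infty(U)$, and $A'$ is a multiplier of order zero supported in $\Gamma_{\delta/2}$. Families of solutions are admissible. For admissible $u$,
$$A_0\varphi_1u=T\varphi_2u\quad\text{modulo a family that is HS in every }H^N. \tag{4.1}$$

For an operator $Qu(x)=\int Q(x,z)u(x-z)\,dz$ put
$$[Q]_q=\int(1+r|z|)\,\|Q(\cdot,z)\|_{L^q}\,dz,\qquad q=2,\infty .$$
These norms satisfy Hölder's inequality under composition. Let $T_{\nu\mu}$ be the $\nu$-th term of $T^n$, composed with a cutoff to input frequency $\mu$. Call it *far* if its input frequencies have distance $\gtrsim\max(\mu,\nu)$ from $\operatorname{supp}c_{n\nu}$. For $r\lesssim\min(\mu,\nu)$ we have
$$\begin{aligned}
[T_{\nu\mu}]_\infty&\lesssim\nu^{-2}\min(\mu,\nu)&&\text{always},\\
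[T_{\nu\mu}]_2&\lesssim\nu^{-2}\min(\mu,\nu)\max(\mu,\nu)^{-s}&&\text{if far},\\
\|T_{\nu\mu}\|_{HS(L^2)}&\lesssim\nu&&\text{if }\mu\gg\nu .
\end{aligned}\tag{4.2}$$
For $\mu\approx\nu$ the first bound is Lemma 3.1. In a far term the coefficients enter only through frequencies $\gtrsim\Lambda=\max(\mu,\nu)$. That part has size $\Lambda^{-1}$ in $L^\infty$ and $\Lambda^{-1-s}$ in $L^2$, which gives the other cases. By Schur's test, $T:H^{1/2}\to H^{3/2}$ is bounded.

**Lemma 4.2.** *For admissible $u$,*
$$\varphi_1u=A_+\varphi_1u+A_-\varphi_1u+TA_+\varphi_2u+TA_-\varphi_2u+R,$$
*where every term is a family in $\mathcal X$, and $R$ is HS in $H^{1/2}$.*

*Proof.* By (4.1) it suffices to treat $TA_0\varphi_2u$. All HS norms in this proof are taken in $L^2$. By (3.1), (3.2) and compact support, $\|(\varphi_3u)_\mu\|_{HS}\lesssim\mu$. Applying (4.1) and (4.2) with the cutoffs $\varphi_2,\varphi_3$, we see that $A_0\varphi_2u$ is a family in $H^{3/2}$ and that
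$$\|(A_0\varphi_2u)_\nu\|_{HS}\lesssim1+\sum_{\mu\gg\nu}\min(\nu^{-1}\mu,\ \nu\mu^{-1/2})\lesssim\nu^{1/3}.$$
A second application of (4.2) gives
$$\|(TA_0\varphi_2u)_\nu\|_{HS}\lesssim\nu^{-2/3}+\sum_{\mu\gg\nu}\min(\nu^{-1}\mu^{1/3},\ \nu\mu^{-3/2})\lesssim\nu^{-7/11}.$$
Since $\frac7{11}>\frac12$, the lemma follows. ∎

**Lemma 4.3.** *The following forms are HS, also with the two arguments of $B_\chi$ exchanged.*

*(a) $B_\chi(T^nu,v)$ on $\mathcal X_{2\delta}\times\mathcal X_{\delta'}$, if $\delta'\le8\delta$ and the $n$-th cone avoids $-\Gamma_{\delta'}$.*

*(b) $B_\chi(T^nu,T^{n'}v)$ on $\mathcal X_{2\delta}\times\mathcal X_{2\delta}$, if both cones avoid $\Gamma_{3\delta}$.*

*Proof.* Consider the blocks $B_\chi(T_{\nu\mu}u_\mu,v_\lambda)$ in (a) and $B_\chi(T_{\nu\mu}u_\mu,T_{\nu'\lambda}v_\lambda)$ in (b). Let $\Lambda$ be the largest frequency that occurs, and put $\lambda_*=\min(\mu,\lambda)$ and $r=\lambda_*^{1/3}$. Write the block as $\langle Qu_\mu,v_\lambda\rangle$.

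First let $\nu,\nu'\gtrsim r$. We claim that $[Q]_2\lesssim\Lambda^{-s}$.

In (a), the coefficients of $B_\chi$ enter only at frequencies $\gtrsim\max(\nu,\lambda)$. The corresponding factor of $Q$ thus satisfies
$$[\,\cdot\,]_\infty\lesssim\min(\nu,\lambda),\qquad[\,\cdot\,]_2\lesssim\min(\nu,\lambda)\max(\nu,\lambda)^{-s}.$$
If $\max(\nu,\lambda)\approx\Lambda$, we use the second of these bounds. Otherwise $\mu\gg\nu$, and we use the bound for $[T_{\nu\mu}]_2$.

In (b), the factor coming from $B_\chi$ satisfies $[\,\cdot\,]_\infty\lesssim\nu\nu'$. Both $T$-factors are far, and we use $[\,\cdot\,]_2$ on one that contains $\Lambda$. This proves the claim.

By Proposition 3.3 and (3.1), the block has HS norm
$$\lesssim(\mu\lambda)^{-1/2}\lambda_*^{7/6}[Q]_2\lesssim\Lambda^{1/6-s}.$$

Now let $\nu\ll r$; the case $\nu'\ll r$ is symmetric. We use the third bound of (4.2), and operator norms for the other factors. This gives $\nu^2(\mu\lambda)^{-1/2}$ in (a), and the same quantity times $\min(1,\lambda/\nu')$ in (b). Both are $\lesssim\Lambda^{-1/3}$.

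There are $O((1+\log\Lambda)^3)$ blocks for each $\Lambda$, so the sum converges. ∎

**Proposition 4.4.** *Assume (H) and (T). For admissible $u$ there are families $u^\pm$ in $\mathcal X$ with the following properties.*

1. *$\varphi_1u-u^+-u^-$ is HS in $H^{1/2}$.*
2. *$u^\pm$ is the sum of $A_\pm\varphi_1u$ and some of the terms $T^nA_\pm\varphi_2u$. It has no frequencies in $\mp\Gamma_{4\delta}$.*
3. *If $Pu=0$, $v$ is admissible and $\varphi_1=1$ near $\operatorname{supp}\chi$, then $B_\chi(u^-,v)$ is HS.*

*Proof.* Suppose that the $n$-th cone meets $-\Gamma_{5\delta}$. Up to a smoothing term,
$$\langle T^nA_+\varphi_2u,f\rangle=B_{\varphi_1}(A_+\varphi_2u,w),\qquad w=\sum_\nu\Big(\tilde c_{n\nu}(D)\frac{c_{n\nu}}p(x,D)\Big)^{t}f .$$
The map $f\mapsto w$ is bounded from $H^{-1/2}$ to $H^{3/2}\cap\mathcal X_{6\delta}$. By Lemma 4.1, $T^nA_+\varphi_2u$ is HS in $H^{1/2}$.

Define $u^+$ by omitting these terms from $A_+\varphi_1u+TA_+\varphi_2u$, and define $u^-$ symmetrically. With Lemma 4.2 this gives properties 1 and 2.

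The terms of $u^+$ whose cones meet $\Gamma_{3\delta}$ lie in $\mathcal X_{4\delta}$. So $u^+$ is a family in $\mathcal X_{4\delta}$ plus terms $T^nA_+\varphi_2u$ whose cones avoid both $\Gamma_{3\delta}$ and $-\Gamma_{5\delta}$. Lemmas 4.1 and 4.3 show that $B_\chi(u^+,v^+)$ is HS. Symmetrically, $B_\chi(u^-,v^-)$ is HS.

Let $R_u,R_v$ be the remainders in property 1. Since $P\varphi_1u=0$ near $\operatorname{supp}\chi$,
$$B_\chi(u^-,v)=B_\chi(u^-,v^-)-B_\chi(u^+,v^+)-\langle R_u,P\chi v^+\rangle+\langle Pu^-,\chi R_v\rangle .$$
All four terms are HS. ∎

**Proposition 4.5.** *Assume (H) and (T). A state that is adiabatic at all points of one slice $\{t=t_0\}$ is adiabatic.*

*Proof.* The condition is open and $\Sigma$ is compact. By symmetry in time, it suffices to assume it for $t_0\le t<t_1$ and to prove it at a point $x_0$ with $t=t_1$. We take $U\subset\{t>t_0\}$. Let $V$ be the family of the state.

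Let $x\in U$ have $t<t_1$. We first show that $V$ is microlocally HS in $H^{1/2}$ on all of $\{x\}\times(-\Gamma_{3\delta})$. Repeat the construction of $T$ on a much smaller ball about $x$, keeping the coordinates and $\delta$. Take $A_\pm$ supported so close to $N_x^\pm$ that $A_-\varphi_jV$ is HS. Lemma 4.2 and properties 1 and 2 above remain valid for solutions, since they only require that $p$ be elliptic on $\operatorname{supp}A_0$. For this new splitting $V^-$ is HS, and $V^+$ has no frequencies in $-\Gamma_{4\delta}$. This proves the claim.

We return to the splitting at $x_0$. By the claim and pseudolocality, $V^-$ is HS in $H^{1/2}_{loc}(U\cap\{t<t_1\})$.

Let $v=G^-(\varphi'A'f)$, where $f$ ranges over $H^{-1/2}$. Here $A'$ is supported in $\Gamma_{\delta/2}$ and elliptic on $N^+_{x_0}$, and $\varphi'$ is a cutoff to a very small neighbourhood of $x_0$. By finite speed of propagation we can choose $\chi$ as in property 3, with $\chi=1$ on $\operatorname{supp}\varphi'$ and with $[P,\chi]v$ supported in a fixed compact subset of $U\cap\{t<t_1\}$. Then
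$$\langle V^-,\varphi'A'f\rangle=B_\chi(V^-,v)-\langle V^-,[P,\chi]v\rangle ,$$
and both terms on the right are HS. So $V^-$ is microlocally HS in $H^{1/2}$ on $N^-_{x_0}$. By properties 1 and 2, so is $V$. ∎

## 5 Proof of the Main Theorems

We now prove the following statements.

**Theorem 5.1.** *Assume (H) and (T).*

*(i) There is a pure adiabatic state $\omega_0$.*

*(ii) A state is adiabatic if and only if its expected number of $\omega_0$-particles is finite. All adiabatic states are normal in the Fock representation of $\omega_0$, and the pure ones have unitarily equivalent GNS representations.*

*(iii) If $g$ is smooth near two slices, then any two pure Hadamard states prescribed near these slices have unitarily equivalent GNS representations.*

**Theorem 5.2.** *Assume (H) and (G). The following are equivalent.*

*(a) There is an adiabatic state.*

*(b) $\operatorname{Ric}(g)$ is microlocally in $L^2$ at all timelike covectors.*

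*(c) Condition (T) holds.*

**Theorem 5.3.** *On $\mathbb R\times\mathbb T^3$ there is a metric $g\in C^1\cap H^2_{loc}$ that carries no adiabatic state, although it is microlocally in $H^{2+s}$ at all causal covectors for every $s<\frac16$.*

### 5.1 Proof of Theorem 5.1

Choose a smooth metric $g_0$ uniformly close to $g$ on $[-1,0]\times\Sigma$. Define $g'$ as follows. It equals $g$ for $t\ge0$. On $[-1,0]$ it passes from $g_0$ to $g$ through convex combinations. For $t\le-1$ it is smooth with $dt$ timelike, and for $t\le-2$ it is ultrastatic.

Wavefront sets are closed, and the light cones of $g'$ are close to those of $g$ on $[-1,0]\times\Sigma$. Hence $g'$ satisfies (H) and (T).

The ground state of the ultrastatic region has the modes $u_j=(2E_j)^{-1/2}e^{iE_jt}\phi_j$, where $(\phi_j)$ is an orthonormal basis with $(m^2-\Delta)\phi_j=E_j^2\phi_j$. Together with their conjugates, they form a Riesz basis of the solution space. This state is pure, and it is adiabatic for $t<-2$. By Proposition 4.5 it is adiabatic for $g'$ everywhere.

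We identify the theories of $g'$ and $g$ on $t>0$ and apply Proposition 4.5 to $g$. This proves (i).

Let $V_0$ be the family of $\omega_0$, and let $V$ be that of any state. Write $V=V_0C+\bar V_0C'$ with bounded $C,C'$. Since $\hat\phi=\sum_j(u_ja_j^*+\bar u_ja_j)$, the expected particle number is
$$\sum_j\|a_j\Omega\|^2=\|C'\|^2_{HS}.$$
If it is finite, the state is adiabatic because $\omega_0$ is.

Conversely, let the state be adiabatic. Choose a compactly supported operator $A$ of order zero, elliptic on $N^-$ over a slab, such that $AV$ and $AV_0$ are HS in $H^{1/2}$. Then $A\bar V_0C'$ is HS. By (4.1), solutions are microlocally in $H^{3/2}$ off the light cone. Therefore
$$\|u\|_{\mathcal S}\lesssim\|Au\|_{H^{1/2}}+\|\bar Au\|_{H^{1/2}}+\|Ku\|$$
with $K$ compact. Since $\bar A\bar V_0$ is compact, $A\bar V_0$ has a left inverse modulo finite rank. Thus $C'$ is HS.

A regular state with finite expected particle number is normal in the Fock representation [2, Theorem 5.2.14]. That representation is irreducible, so (ii) follows. The states in (iii) are adiabatic by Section 1.1 and Proposition 4.5, so (ii) applies to them. ∎

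### 5.2 Proof of Theorem 5.2

For the next three statements we assume only (H0) and the existence of a state that is adiabatic at $x_0$. We take $\delta$ and $U$ so small that $A_-\varphi_jV$ is HS in $H^{1/2}$.

Fix $\chi\ge0$ with $\chi(x_0)=1$ and $\varphi_1=1$ near $\operatorname{supp}\chi$. Let $b^c$ be obtained from $b=\chi\gamma$ by a multiplier that equals one for $|\tau|\ge(1-2\delta)|\boldsymbol\xi|$ and vanishes at large frequencies with $|\tau|\le(1-3\delta)|\boldsymbol\xi|$. Put
$$\varepsilon_\lambda=\lambda\sum_{\mu\gtrsim\lambda}\mu^{1/2}\|b^c_\mu\| .$$
Let $X^0_\lambda\subset X_\lambda$ consist of the functions with frequencies in $\Gamma_{\delta/4}$.

**Lemma 5.4.** *There is a sequence $(N_\lambda)\in\ell^2$ such that $\mathfrak b$ has HS norm $\lesssim\lambda(N_\lambda+\varepsilon_\lambda)$ on $X_\lambda^0\times X_\lambda^0$.*

*Proof.* *Exact solutions.* Let $w$ range over $\mathcal X_{\delta/2}$, and insert Lemma 4.2 into $B_\chi(\varphi_1V,w)=0$. A term $Z$ that is HS in $H^{1/2}$ gives the HS form $\langle Z,P\chi w\rangle$. The term $TA_+\varphi_2V$ is covered by Lemma 4.3(a). Hence $B_\chi(A_+\varphi_1V,w)$ is HS.

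The same holds for $\bar V$, because $A_+\varphi_1\bar V$ is HS in $H^{1/2}$. By (2.1) and Lemma 4.1,
$$\mathfrak b_+(u,w):=\mathfrak b(A_+\varphi_1u,w)$$
is HS on $\mathcal S\times\mathcal X_{\delta/2}$.

If $\operatorname{supp}\varphi_1$ is small, finite speed of propagation lets us replace $\mathcal S$ by the solution space $\mathcal S_0$ of the extended operator on $\mathbb R^4$. Let $\psi\in S_\lambda$ be supported in $\Gamma_{\delta/2}\cap\{|\xi|\approx\lambda\}$ and equal to one on the frequencies of $X^0_\lambda$. By (3.1) and Section 3.2,
$$\|\mathfrak b_+(\cdot,\psi(D)\,\cdot)\|_{HS(\mathcal S_0\times Y_\lambda)}\le\lambda^{1/2}N_\lambda,\qquad(N_\lambda)\in\ell^2. \tag{5.1}$$

*Variation of constants.* Let $Q$ be a spatial multiplier, supported where $|\boldsymbol\xi|\approx\lambda$ and equal to one near the frequencies of $X_\lambda^0$. For $u\in X^0_\lambda$, let $c_u(t)\in\mathcal S_0$ be the solution whose data at time $t$ are $(u,Q\gamma^{0k}\partial_ku)(t)$. We claim that
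$$\|c_u\|_{H^1(\mathbb R;\mathcal S_0)}\lesssim\lambda^{1/2}\|u\|_{X_\lambda}. \tag{5.2}$$

The data of $\dot c_u$ are the errors that this pair leaves in the first order form of the equation. Let $e$ stand for the terms $(1-Q)\gamma^{jk}\partial_ku$. The first error is a Lipschitz multiple of $e$. The second consists of $QPu$, spatial derivatives of Lipschitz multiples of $e$, and a mass term. Since $\|e\|+\lambda^{-1}\|\nabla e\|\lesssim\|u\|$, the errors have norm $\lesssim\lambda^{1/2}\|u\|_{X_\lambda}$ in $L^2_t\mathcal E$. This gives (5.2).

*Freezing the solution.* Write
$$\mathfrak b_+(u,\psi(D)w)=\iint\langle\mathcal K(t,t')u(t'),w(t)\rangle\,dt\,dt',\qquad\mathcal K(t,t'):H^{1/2}(\mathbb R^3)\to L^2(\mathbb R^3).$$
Consider the piece of $A_+$ at frequency $\mu$, and put $\Lambda=\max(\mu,\lambda)$, $\lambda_*=\min(\mu,\lambda)$. Only $b^c_{\approx\Lambda}$ contributes to it. The corresponding kernel decays rapidly on the scale $|t-t'|\sim\lambda_*^{-1}$. Its spatial HS norm, integrated in $t'$, is at most a constant times $\lambda\mu^{1/2}\lambda_*^{3/2}$ times a time average of $\|b^c_{\approx\Lambda}\|_{L^2(\mathbb R^3)}$. Summing in $\mu$,
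$$\Big\|\int|t-t'|\,\|\mathcal K(t,t')\|_{HS}\,dt'\Big\|_{L^2_t}\lesssim\lambda^{1/2}\varepsilon_\lambda. \tag{5.3}$$

Let $\Psi\in X_\lambda^0\otimes X_\lambda^0$ be a unit vector, and apply $u\mapsto c_u$ to its first factor. This gives $C\in H^1(\mathbb R_{t'};\mathcal S_0\otimes Y_\lambda)$ of norm $\lesssim\lambda^{1/2}$. Write $C(t';t)$ for its value at time $t$ in the second factor.

Since $Y_\lambda\subset C_bL^2$, the function $C(t;t)$ has norm $\lesssim\lambda^{1/2}$ in $\mathcal S_0\otimes Y_\lambda$. By (5.1), the value of the form on it is $\lesssim\lambda N_\lambda$.

The value on $\Psi$ is obtained by using $C(t';t)$ in the double integral instead of $C(t;t)$. The difference of these two is at most $|t-t'|$ times the maximal function of $\|\partial_{t'}C\|_{\mathcal S_0\otimes Y_\lambda}$ at $t$. By (5.3) and Cauchy–Schwarz it contributes $\lesssim\lambda\varepsilon_\lambda$.

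Finally, $\mathfrak b_+-\mathfrak b$ has HS norm $O(\lambda^{-\infty})$ on $X^0_\lambda\times X^0_\lambda$, because $\chi A_+(1-\varphi_1)$ is smoothing. ∎

We now test this bound on pairs of transversal waves.

**Lemma 5.5.** *Let $\xi^0,\eta^0\in N^+_{x_0}$ have timelike sum $q^0$. If $U$ is small, there are a multiplier $\mathfrak m_\lambda(q)=\mathfrak m(q/\lambda)$, with $\mathfrak m=1$ near $q^0$, and real symbols $d_{jk}$, with $d_{jk}\mathfrak m_\lambda\in\lambda^2S_\lambda$, such that*
$$\|(d_{jk}\mathfrak m_\lambda)(x,D)b^{jk}\|\lesssim N_\lambda+\varepsilon_\lambda .$$
*Here $d_{jk}(x,q)$ is an average of $\xi_j\eta_k$ over pairs of null covectors at $x$ with $\xi+\eta=q$. The pairs $\lambda^{-1}(\xi,\eta)$ may be taken arbitrarily close to $(\xi^0,\eta^0)$.*

*Proof.* Let $L$ be as in Proposition 3.3, with no translation. Use the variables $(t,\mathbf y,\mathbf z)$, where $\mathbf z=\mathbf x-\mathbf y$, and the dual variables $(q,\zeta)$. The symbol of $L$ is
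$$q_0-a(t,\mathbf y+\mathbf z,\zeta)-a(t,\mathbf y,\mathbf q-\zeta).$$
The spatial directions of $\xi^0$ and $\eta^0$ differ. After a rotation, the $\zeta_1$-derivative of this symbol is therefore nonzero near $\lambda(q^0,\boldsymbol\xi^0)$. There the symbol is an elliptic multiple of $\zeta_1-\beta$, where $\beta$ is real and independent of $\zeta_1$. We cut $\beta$ off so that $\beta\in\lambda S_\lambda$.

Let $H(t,\mathbf y)$ have frequencies near $\lambda q^0$, with $\|H\|\le1$. Let $k(z_2,z_3)$ be the inverse Fourier transform of a smooth probability density concentrated, on a scale proportional to $\lambda$, near $\lambda(\xi^0_2,\xi^0_3)$. Thus $k(0)=1$ and $\|k\|\approx\lambda^{-1}$. Solve
$$(D_{z_1}-\beta)\Phi_0=0,\qquad\Phi_0|_{z_1=0}=Hk .$$
Since $\beta-\beta^*$ is bounded, $\|\Phi_0(z_1)\|\lesssim\lambda^{-1}$ for bounded $z_1$.

Let $\vartheta\in C_c^\infty(\mathbb R)$ equal one near zero. Let $\Phi$ be $\vartheta(z_1)\Phi_0$, cut off in frequency to the region where the factorisation holds. We take this cutoff equal to one at the points $\zeta_1=\beta$ over the frequencies of $Hk$. Lemma 3.1 gives $\|\Phi\|+\|L\Phi\|\lesssim\lambda^{-1}$.

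Let $E(t',t)$ be the propagator of $D_t-a$, acting in $\mathbf y$, and put
$$\Psi_0(t,\mathbf x,t',\mathbf y)=\vartheta(t'-t)\,E(t',t)\Phi(t,\mathbf x,\mathbf y).$$
We have $(D_{t'}-a_{\mathbf y})E\Phi=0$ and $(D_t-a_{\mathbf x})E\Phi=EL\Phi$. So $\Psi_0$ has norm $\lesssim\lambda^{-1}$ in $Y_\lambda\otimes Y_\lambda$.

Let $\psi\in S_\lambda$ be supported in $\Gamma_{\delta/4}\cap\{|\xi|\approx\lambda\}$ and equal to one near $\lambda\xi^0$ and $\lambda\eta^0$. Then $\Psi=(\psi(D)\otimes\psi(D))\Psi_0$ has norm $\lesssim\lambda^{-1}$ in $X^0_\lambda\otimes X^0_\lambda$. By Lemma 5.4,
$$|\mathfrak b(\Psi)|\lesssim N_\lambda+\varepsilon_\lambda .$$

We compute $(D_j\otimes D_k)\Psi$ on the diagonal. Apply Lemma 3.2 first in the variable $t'-t$ and then in $z_1$, and finally set $z_2=z_3=0$. The first step makes $\eta$ null, the second makes $\xi$ null, and the third averages over $\hat k$. The result is
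$$(D_j\otimes D_k)\Psi|_{\rm diag}=d_{jk}(x,D)H+O_{L^2}(\lambda^{3/2}).$$
Indeed, each use of Lemma 3.2 leaves an error of size $\lambda^2\cdot\lambda^{-1}\cdot\lambda^{-1}$. Restricting it in the remaining variables $z_i$ costs at most $\lambda^{3/2}$ by Bernstein's inequality. To apply that inequality, we first cut both sides off to frequencies $\lesssim\lambda$ in those variables. By Lemma 3.1 this changes the main terms by $O(\lambda)$ operators, whose restrictions obey the same bound.

Only $b^c_{\approx\lambda}$ enters $\mathfrak b(\Psi)$, so the error contributes $\lesssim\varepsilon_\lambda$. Now take the supremum over $H$ and pass to the adjoint by Lemma 3.1. ∎

**Proposition 5.6.** *Let $1\le\sigma\le2$, and let $g$ be microlocally in $H^\sigma$ at all causal covectors over $x_0$. Put $\sigma'=\min(2,\sigma+\frac12)$. Then $\operatorname{Ric}(g)$ is microlocally in $H^{\sigma'-2}$ at all timelike covectors over $x_0$. If (G) holds, then $g$ is microlocally in $H^{\sigma'}$ there.*

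*Proof.* For small $\delta$ and $U$ we have $b^c\in H^\sigma$. Hence $\lambda^{\sigma'-2}(N_\lambda+\varepsilon_\lambda)\in\ell^2$.

For timelike $q$, put $q^j=\gamma^{jk}q_k$ and consider the four-dimensional space of pure gauge variations of $\gamma$,
$$\mathcal G=\{q^jX^k+X^jq^k-q(X)\gamma^{jk}:X\in\mathbb C^4\}.$$
If $\xi,\eta$ are null and $\xi+\eta=q$, then $h(\xi,\eta)=0$ for every $h\in\mathcal G$.

Conversely, these conditions characterise $\mathcal G$ among symmetric tensors. In the rest frame of $q$ they read $h^{00}=h^{ab}n_an_b$ for all unit vectors $n$. This means $h^{ab}=h^{00}\delta^{ab}$, which again defines a four-dimensional space.

Given a future timelike $q^0$, we can therefore choose six pairs in Lemma 5.5 whose symbols $d^{(1)},\dots,d^{(6)}$ are uniformly independent. Their common kernel is $\mathcal G$ at every $(x,q)$ under consideration.

Write $\chi\operatorname{Ric}=\mathcal R(x,D)b$ modulo $L^\infty_{comp}$, where $\mathcal R$ is of second order with Lipschitz coefficients. The symbol $\mathcal R(x,q)$ is that of the linearised Ricci tensor, and its kernel at non-null $q$ is $\mathcal G$. For a smaller cutoff $\mathfrak m'_\lambda$ we thus have
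$$\mathcal R\,\mathfrak m'_\lambda=\sum_nc_nd^{(n)}\mathfrak m_\lambda,\qquad c_n\in S_\lambda .$$
Lemmas 3.1 and 5.5 give $\|\mathcal R(x,D)\mathfrak m'_\lambda(D)b\|\lesssim N_\lambda+\varepsilon_\lambda$. The norms of $[\mathfrak m_\lambda'(D),\mathcal R(x,D)]b$ are square summable, by (F1) with random signs. This proves the first assertion at $q^0$. Past timelike covectors follow because $g$ is real.

On $\mathcal G$ we have $q_jh^{jk}=p(x,q)X^k$. So the symbols $d^{(n)}$, together with $h\mapsto|q|q_jh^{jk}$, form an injective system. Under (G), the same argument therefore applies with $\lambda^2$ times the identity in place of $\mathcal R$. ∎

*Proof of Theorem 5.2.* Theorem 5.1 shows that (c) implies (a). Conversely, apply Proposition 5.6 with $\sigma=1$ and then with $\sigma=\frac32$, using (H) at the null covectors. This shows that (a) implies (c).

By (F1) and the above formula for $\chi\operatorname{Ric}$, (c) implies (b). Finally, $\mathcal R$ and $h\mapsto|q|q_jh^{jk}$ form an injective system at timelike $q$. The argument just given then shows that (b) and (G) imply (c). ∎

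### 5.3 Proof of Theorem 5.3

We build a sequence of thin waveguides. In each of them the two particles of a created pair stay together, so that the creation amplitudes add up coherently.

Write $\mathbf x=(x_1,x')\in(\mathbb R/2\pi\mathbb Z)^3$. For large $j$ put
$$\lambda=2^j,\qquad\alpha=\lambda^{1/3}j^{-2},\qquad r=(\lambda\alpha)^{-1/2},\qquad x'_j=(1/j,0).$$
Let $\vartheta\ge0$ be a cutoff on $\mathbb R^2$ that equals one on the unit disc. Define
$$W_j=\alpha^2|x'-x'_j|^2\,\vartheta\Big(\frac{x'-x'_j}{jr}\Big),\qquad h_j=\lambda^{-3/2}\cos\big(3\lambda(t+x_1)+2\alpha t\big)\,\vartheta\Big(\frac{x'-x'_j}r\Big).$$
The supports for different $j$ are disjoint. Let $g$ be the metric with
$$\gamma=\operatorname{diag}\Big(1,\,-1-\sum_j(W_j+h_j),\,-1,\,-1\Big).$$

*Regularity.* We have $\|W_j\|_{C^1}+\|W_j\|_{H^2(\mathbb T^2)}\lesssim\alpha^2jr=j^{-2}$. The sum of the $W_j$ depends only on $x'$, so its wavefront set is spacelike. Moreover $\|h_j\|_{C^1}\lesssim\lambda^{-1/2}$, and on bounded time intervals
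$$\|h_j\|_{H^{2+s}}\lesssim\lambda^{1/2+s}r=j\lambda^{s-1/6}.$$
By (F2), $g$ has the stated regularity.

*Non-existence.* Suppose that there is an adiabatic state, and apply Lemma 5.4 at $x_0=0$. Since $g\in H^2_{loc}$, we have $N_\lambda+\varepsilon_\lambda\to0$.

Let $\varphi(t,x_1)$ be a cutoff with small support that equals one on $\operatorname{supp}\chi$. For integers $k\in[\lambda,2\lambda]$ put
$$u_k=r^{-1}\varphi(t,x_1)\,e^{ik(t+x_1)+i\alpha t}\,e^{-k\alpha|x'-x'_j|^2/2}.$$
Without the factor $\varphi$, this function satisfies
$$\big(\partial_t^2-(1+\alpha^2|x'-x_j'|^2)\partial_1^2-\Delta_{x'}\big)u=-\alpha^2u .$$
It is $O(\lambda^{-\infty})$ for $|x'-x'_j|\ge jr$. The terms of $Pu_k$ that come from $\varphi$, $h_j$ and the mass have size $\lesssim\lambda$. By the orthogonality of the functions $e^{ikx_1}$,
$$\Big\|\sum_kc_ku_k\Big\|+\lambda^{-1}\Big\|P\sum_kc_ku_k\Big\|\lesssim\|c\|_{\ell^2}.$$
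Up to $O(\lambda^{-\infty})$, the $u_k$ lie in $X^0_\lambda$.

In $\mathfrak b(u_k,u_{3\lambda-k})$, the coefficients that do not depend on $x_1$ contribute $O(\lambda^{-\infty})$ by oscillation. The $h_i$ with $i\ne j$ contribute $O(\lambda^{-\infty})$ by Gaussian decay. The term $h_j$ is resonant for every $k$, and it gives
$$|\mathfrak b(u_k,u_{3\lambda-k})|\gtrsim\lambda^2\lambda^{-3/2}=\lambda^{1/2}.$$
There are about $\lambda$ such matrix entries. The HS norm of $\mathfrak b$ on $X^0_\lambda\times X_\lambda^0$ is therefore $\gtrsim\lambda$, which contradicts Lemma 5.4. ∎

## 6 Appendix: Thin Shells

A thin shell is a hypersurface across which the metric is continuous, and up to which it is smooth from both sides [9]. The following corollary needs no gauge condition and no symmetry.

**Corollary 6.1.** *(a) Suppose that $g$ is locally a smooth function of $x,|f_1|,\dots,|f_n|$, where each $f_i$ is smooth and $df_i$ is nonzero and spacelike on $\{f_i=0\}$. Then the conclusions of Theorem 5.1 hold. This covers timelike thin shells, including crossing shells of this form.*

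*(b) If $M$ contains a spacelike thin shell whose second fundamental form jumps at some point, then there is no adiabatic state.*

*Proof.* (a) Each $|f_i|$ is Lipschitz, lies in $H^{3/2-\epsilon}_{loc}$, and has spacelike wavefront set. By (F2), conditions (H) and (T) hold for every $s\in(\frac16,\frac12)$.

(b) Near the given point, $g$ is Lipschitz and lies in $H^{5/4}$. If there were an adiabatic state, Proposition 5.6 would show that $\operatorname{Ric}(g)$ is microlocally in $H^{-1/4}$ at the conormal of the shell, which is timelike. By Israel's formula [9], $\operatorname{Ric}(g)$ is a bounded tensor plus a delta distribution on the shell, whose smooth coefficient is nonzero at that point. Such a distribution is not even in $H^{-1/2}$ at the conormal. ∎
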